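\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\bcp{\mathbb C \mathbb P}
\def\ve{\varepsilon}
\def\hn{\hat{\nabla}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\av{\mathop{\rm av}\nolimits}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{proof}{\medskip \noindent
{\bf Proof.}}{\hfill \rule{.5em}{1em}\par\medskip}

\begin{document}
\sloppy
\title{Almost-K\"ahler Einstein Metrics, Weyl Curvature,\\
and Exceptional Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M^4,g,\omega)$ be a compact almost-K\"ahler Einstein manifold of scalar
curvature $s<0$. LeBrun proved that $M$ is minimal if its star-scalar curvature
$s^\star$ is negative. We show that it is enough to assume either
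$s^\star\leq |s|/20$ or $|W^+|\leq |s|/3$. Without either assumption, we show
that $M$ is obtained from its minimal model $X$ by fewer than $c_1^2(X)/12$
blow-ups. In particular, $M$ is always minimal if $b_+(M)\leq 2$.
\end{abstract}

\section{Introduction}

A Riemannian metric $g$ is {\em Einstein} if its Ricci tensor is a constant
multiple of $g$. By the work of Aubin and Yau (see \cite{bes}), a compact complex
surface carries a K\"ahler-Einstein metric of scalar curvature $s<0$ exactly when
its canonical bundle is ample. Such a surface contains no curve on which $c_1$ is
positive, and so cannot be a blow-up.

Blowing up also makes sense for symplectic $4$-manifolds. One calls
$(M^4,\omega)$ {\em minimal} if it contains no symplectic $2$-sphere of
self-intersection $-1$. Every compact symplectic $4$-manifold is a blow-up
$X\# k\overline{\bcp}_2$ of a minimal one $X$, called a {\em minimal model}
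\cite{mcd}, and is of {\em general type} if $X$ has $c_1^2>0$ and
$c_1\cdot[\omega]<0$. LeBrun \cite{lric} showed that a manifold of general type
with $k\geq c_1^2(X)/3$ admits no Einstein metric.

This article concerns Einstein metrics which are tied to the symplectic form.
The triple $(M,g,\omega)$ is {\em almost-K\"ahler} if $\omega=g(J\cdot,\cdot)$
for an almost-complex structure $J$. The Goldberg conjecture \cite{gold} predicts
that $J$ is integrable whenever $M$ is compact and $g$ is Einstein. Sekigawa
\cite{seki} proved this for $s\geq 0$. For $s<0$ the conjecture is known in
dimension $4$ under various extra curvature hypotheses \cite{ad,arm,kir}, and
there are constraints on the Chern numbers of a counter-example \cite{dra,kim}.
However, it does not seem to be known even whether a counter-example would have
to be minimal.

The best results we know on this last question are those of LeBrun \cite{lmin}.
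They are phrased in terms of the {\em star-scalar curvature}
$$s^\star=2R(\omega,\omega)=s+|\nabla\omega|^2 .$$

\begin{thm}[LeBrun]\label{old}
Let $(M^4,g,\omega)$ be a compact almost-K\"ahler Einstein manifold with $s<0$,
obtained from a minimal model $X$ by $k$ blow-ups. If $s^\star\leq 0$, then
$k=0$. If $b_+(M)>1$ and $s^\star\leq -s/m$ for a constant $m>1$, then
$k<c_1^2(X)/(m+2)$.
\end{thm}

The first assertion is proved by integrating a natural curvature form $\rho$,
which represents $-2\pi c_1$, over a $J$-holomorphic curve. The hypothesis
$s^\star\leq 0$ is exactly what that argument requires, because $\rho$ is
negative on some complex tangent line at every point where $s^\star>0$. Our first
result passes this threshold. Recall that a $2$-form {\em tames} $J$ if it is
positive on every complex tangent line.

\begin{main}\label{able}
Let $(M^4,g,\omega)$ be a compact almost-K\"ahler Einstein manifold with $s<0$.
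Suppose that either
\begin{itemize}
\item[\rm (i)] $s^\star\leq -s/20$ everywhere, or
\item[\rm (ii)] $|W^+|\leq -s/3$ everywhere.
\end{itemize}
Then $-c_1$ is represented by a symplectic form which tames $J$. Moreover,
$(M,\omega)$ is minimal and of general type, and $M$ is not diffeomorphic to any
connected sum $N\#\overline{\bcp}_2$.
\end{main}

Here $W^+$ is the self-dual Weyl curvature, normed as an endomorphism of
$\Lambda^+$, so that K\"ahler metrics have $|W^+|=|s|/\sqrt{24}$. Our second
result needs no hypothesis on $s^\star$, on $W^+$, or on $b_+$.

\begin{main}\label{baker}
Let $(M^4,g,\omega)$ be any compact almost-K\"ahler Einstein manifold with $s<0$,
obtained from a minimal model $X$ by $k$ blow-ups. Then
$$k<\frac{1}{12}\,c_1^2(X).$$
If $s^\star\leq -s/m$ for a constant $m>0$, then also
$k<\frac{2}{3m+7}\,c_1^2(X)$.
\end{main}

\begin{cor}\label{small}
A compact almost-K\"ahler Einstein $4$-manifold with $s<0$ is symplectically
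minimal if $c_1^2\leq 11$, and in particular if $b_+\leq 2$.
\end{cor}

LeBrun reports a claim of Oguro and Sekigawa \cite{ogsek} that $s^\star\leq -s/6$
always holds, and notes that, if correct, it would give $k<c_1^2(X)/8$ when
$b_+>1$. We have not verified that claim and do not use it; the pointwise bound
proved below is $s^\star\leq -5s/9$. Theorem \ref{baker} is nonetheless stronger
than this conditional result.

The main idea is to correct $\rho$ by an exact form. We construct a $1$-form
$\gamma$, bilinear in $W^+$ and $\nabla\omega$, such that $\nabla W^+$ enters the
restriction of $d\im\gamma$ to any complex line only through one scalar. The
Einstein condition expresses that scalar as a quadratic function of lower-order
quantities. After $\gamma$ is weighted by a function of $s^\star$, the remaining
error involves a single component of $W^+$, for which we prove a universal
pointwise bound. Theorem \ref{baker} combines the resulting area estimate for
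exceptional spheres with the Seiberg-Witten inequality of \cite{lric}. These
arguments do not establish minimality in all cases, and the constants are not
claimed to be optimal.

\section{Almost-K\"ahler Geometry}

From now on, $(M^4,g,\omega)$ is a compact connected almost-K\"ahler Einstein
manifold, scaled so that
$$s=-12 .$$
We write $W=W^+$ and $\triangle=\mathop{\rm tr}\nabla^2$, so that
$\triangle u\leq 0$ at a maximum of $u$. Our conventions and the standard
identities (\ref{curv})--(\ref{weitz}) are collected in Appendix \ref{conv}.

Let $Z_1,Z_2$ be a local unitary frame of $T^{1,0}$, with dual coframe
$\theta^1,\theta^2$. Then
$$n=\omega/\sqrt2,\qquad \ve=i\sqrt2\,\bar\theta^1\wedge\bar\theta^2,$$
and $\bar\ve$ span $\Lambda^+_\CC$. There are a complex $1$-form $\alpha$ and a
real $1$-form $\vartheta$ such that
\begin{equation}\label{frame}
\nabla n=\tfrac12(\alpha\otimes\bar\ve+\bar\alpha\otimes\ve),\qquad
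\nabla\ve=-\alpha\otimes n+i\vartheta\otimes\ve .
\end{equation}
The $(2,1)$-part of $dn=0$ reads $\alpha\wedge\bar\ve=0$, so
$\alpha=\alpha_1\theta^1+\alpha_2\theta^2$ has type $(1,0)$. Set
$$v=|\alpha|^2=|\nabla n|^2=\tfrac12(s^\star+12),$$
$$\kappa=W(n,n),\qquad \psi=W(n,\ve),\qquad b=W(\ve,\ve),\qquad \beta=|b| .$$
Since $W$ is trace-free,
\begin{equation}\label{alg}
W\ve=\psi n+\tfrac12 b\bar\ve-\tfrac12\kappa\ve,\qquad
|W|^2=\tfrac32\kappa^2+2|\psi|^2+\tfrac12\beta^2 .
\end{equation}

A change of frame multiplies $\ve$, $\alpha$ and $\psi$ by a common phase, and
$b$ by its square. We accordingly use the covariant derivative
$\hn=\nabla-i\vartheta$ on the first three and $\hn=\nabla-2i\vartheta$ on $b$,
and we put $\triangle=\mathop{\rm tr}\hn^2$ on these objects. Thus
$\hn\ve=-\alpha\otimes n$. Subscripts $j$ and $\bar\jmath$ refer to $Z_j$ and
$\bar Z_j$, while $a$ and $c$ run over a real orthonormal frame. Finally, put
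$$T_{jk}=(\hn_j\alpha)(Z_k),\qquad W_j=\nabla_jW,\qquad
W_{\bar\jmath}=\nabla_{\bar\jmath}W .$$

\begin{prop}\label{first}
One has $\kappa=\frac12v-2$ and
\begin{equation}\label{struct}
b=T_{21}-T_{12},\qquad (\hn_{\bar\jmath}\alpha)(Z_k)=-\psi\delta_{jk},\qquad
(\hn_j\alpha)(\bar Z_k)=0,
\end{equation}
\begin{equation}\label{grad}
Z_jv=\sum_kT_{jk}\bar\alpha_k-\bar\psi\alpha_j,\qquad
|\hn\alpha|^2=|T|^2+2|\psi|^2+\tfrac14v^2 .
\end{equation}
Moreover, $-2\pi c_1$ is represented by the closed form
\begin{equation}\label{rho}
\rho=\Big(3-\frac v2\Big)\omega+\frac i2\,\alpha\wedge\bar\alpha-\eta ,
\end{equation}
where $\eta=W(\omega)^\perp$ has type $(2,0)+(0,2)$ and $|\eta|^2=2|\psi|^2$.
\end{prop}

\begin{proof}
By (\ref{frame}), the curvature of $\Lambda^+$ sends $\ve$ to
$$-(d\alpha-i\vartheta\wedge\alpha)\otimes n+
(i\,d\vartheta+\tfrac12\alpha\wedge\bar\alpha)\otimes\ve .$$
Comparing with (\ref{curv}) and using (\ref{alg}), we get
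\begin{align*}
d\alpha-i\vartheta\wedge\alpha&=\psi\sum_j\theta^j\wedge\bar\theta^j
-b\,\theta^1\wedge\theta^2-(\kappa+2)\,\bar\theta^1\wedge\bar\theta^2,\\
d\vartheta&=(1-\kappa)\omega+\tfrac i2\,\alpha\wedge\bar\alpha-\eta .
\end{align*}
Differentiating $\alpha\wedge\bar\ve=0$ in a direction $Y$ gives
$\hn_Y\alpha\wedge\bar\ve=\bar\alpha(Y)\,\alpha\wedge n$. That is,
$$(\hn_Y\alpha)^{0,1}=\tfrac12\,\bar\alpha(Y)\,
(\alpha_2\bar\theta^1-\alpha_1\bar\theta^2).$$
This tensor vanishes for $Y\in T^{1,0}$, has squared norm $v^2/4$, and
contributes $-\frac12v\,\bar\theta^1\wedge\bar\theta^2$ to
$d\alpha-i\vartheta\wedge\alpha$. Separating types now gives $\kappa+2=v/2$ and
(\ref{struct}), and (\ref{grad}) follows. Finally, $i\,d\vartheta$ is the
curvature of the anti-canonical bundle $\CC\ve$, so $\rho=d\vartheta$ represents
$-2\pi c_1$.
\end{proof}

Formula (\ref{rho}) is LeBrun's expression \cite[Proposition 2.1]{lmin} for the
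curvature of Blair's connection. We next consider the function
$$x=\sum_a(\nabla_aW)(n,\nabla_an)=\re\sum_j\bar\alpha_jW_j(n,\ve).$$
By (\ref{frame}), $\hn_{\bar\jmath}b=W_{\bar\jmath}(\ve,\ve)$. Hence
(\ref{frame}), (\ref{alg}) and the Bianchi identity (\ref{bianchi}) give
\begin{equation}\label{der}
\hn_{\bar2}b=W_1(n,\ve),\qquad \hn_2\psi=W_2(n,\ve)-\tfrac32\kappa\alpha_2 .
\end{equation}

The first two identities below are pointwise Bochner formul{\ae} of the kind
which underlie the results of \cite{seki,arm,kir,lharm}, and we claim no novelty
for them. We derive them because the exact coefficients matter.

\begin{prop}\label{second}
In any unitary frame,
\begin{align}
\triangle v&=8x-12|\psi|^2+2\beta^2-\tfrac92v^2+18v,\label{lapv}\\
6x&=|T_{11}|^2+|T_{22}|^2+2|T_{21}|^2-2\re(b\bar T_{21})+8|\psi|^2
+\tfrac92v^2-24v.\label{key}
\end{align}
If the frame is chosen so that $\alpha_2=0$ at a given point, then at that point
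\begin{equation}\label{lapb}
\triangle b=(2v-18)b-2\psi^2+2vT_{21}.
\end{equation}
\end{prop}

\begin{proof}
Since $\alpha$ has type $(1,0)$, we have $\sum_a\alpha_a\alpha_a=0$, and so
$\sum_aW(\nabla_an,\nabla_an)=-\frac12\kappa v$. By (\ref{weitz}), (\ref{alg})
and $\kappa+2=v/2$,
$$(\triangle W)(n,n)=-\tfrac32\kappa v-2|\psi|^2+\beta^2,\qquad
W(\triangle n,n)=-\kappa v-2|\psi|^2 .$$
The Leibniz rule applied to $\kappa=W(n,n)$ therefore gives
$$\tfrac12\triangle v=\triangle\kappa=4x-\tfrac92\kappa v-6|\psi|^2+\beta^2,$$
which is (\ref{lapv}).

We now compute $\triangle v$ again, from $v=|\nabla n|^2$. The curvature
$R^+$ of $\Lambda^+$ is divergence-free and the Ricci tensor is $-3g$, so
$$\triangle\nabla_cn=\nabla_c\triangle n-3\nabla_cn+2\sum_aR^+_{ac}\nabla_an .$$
Equations (\ref{weitz}) and (\ref{curv}) give
\begin{align*}
\langle\nabla\triangle n,\nabla n\rangle&=-2x+\kappa v-4v,\\
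\sum_{a,c}\langle R^+_{ac}\nabla_an,\nabla_cn\rangle
&=\re\big[-i(\kappa-1)\,\omega(\bar\alpha^\sharp,\alpha^\sharp)\big]
=(\kappa-1)v .
\end{align*}
Also $\langle\nabla^2n,\ve\rangle=\hn\alpha$ and
$\langle\nabla^2n,n\rangle=-\re(\alpha\otimes\bar\alpha)$, so that
$|\nabla^2n|^2=|T|^2+2|\psi|^2+\frac34v^2$. Hence
$$\tfrac12\triangle v=|T|^2+2|\psi|^2-2x+\tfrac94v^2-15v .$$
Comparison with (\ref{lapv}) yields
$6x=|T|^2-\beta^2+8|\psi|^2+\frac92v^2-24v$. Substituting $T_{12}=T_{21}-b$ gives
(\ref{key}).

Finally, $\alpha$ has divergence $-2\psi$ by (\ref{struct}), so
$\triangle\ve=2\psi n-\frac12v\ve$. By (\ref{weitz}) and (\ref{alg}),
$(\triangle W)(\ve,\ve)=-6b-6(\psi^2-\kappa b)$. Thus
$$\triangle b=(6\kappa-6-v)b-2\psi^2-4\sum_j\alpha_jW_{\bar\jmath}(n,\ve).$$
Where $\alpha_2=0$ we have $\nabla_2n=0$, so (\ref{bianchi}) and (\ref{grad})
give
$$-W_{\bar1}(n,\ve)=W_2(n,n)=Z_2\kappa=\tfrac12T_{21}\bar\alpha_1 .$$
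This proves (\ref{lapb}).
\end{proof}

\section{Curvature Estimates}

The maximum principle turns these identities into universal bounds.

\begin{prop}\label{vbound}
One has $v\leq 28/3$ everywhere; equivalently, $s^\star\leq -5s/9$.
\end{prop}

\begin{proof}
At a positive maximum of $v$, choose a frame with $\alpha_2=0$. Then $dv=0$ and
(\ref{grad}) give $T_{11}=\bar\psi$ and $T_{21}=0$, so
$6x\geq 9|\psi|^2+\frac92v^2-24v$ by (\ref{key}). Now (\ref{lapv}) gives
$0\geq\triangle v\geq\frac32v^2-14v$.
\end{proof}

\begin{prop}\label{bbound}
One has $\beta+\frac76v\leq 14.2$ everywhere. If $v\leq 6.3$ everywhere, then
$\beta+\frac76v\leq 13.8$ everywhere.
\end{prop}

\begin{proof}
Let $p$ be a maximum point of $\Phi=\beta+\frac76v$. We may assume that
$\Phi(p)>13.8$. Then $\beta(p)>0$ by Proposition \ref{vbound}, so $\Phi$ is smooth
near $p$. By (\ref{phase}), we can choose the frame so that $\alpha_1=\sqrt v$,
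$\alpha_2=0$ and $b=\beta$ at $p$. All that follows is computed at $p$.

Write $\hn b=d\beta+i\nu$, where $\nu$ is a real covector, and set
$$q=\re T_{21},\qquad y=\re\big[i\nu(\bar Z_2)\big].$$
Then $|\nu|^2\geq 2y^2$, and (\ref{lapb}) gives
$$\triangle\beta=\re\triangle b+\frac{|\nu|^2}{\beta}
\geq(2v-18)\beta-2|\psi|^2+2vq+\frac{2y^2}{\beta}.$$
Adding $\frac76$ times (\ref{lapv}), we obtain
$$\triangle\Phi\geq(2v-18)\beta+2vq+\frac{2y^2}\beta+\frac{28}3x-16|\psi|^2
+\frac73\beta^2-\frac{21}4v^2+21v .$$
We eliminate $\psi$ by means of (\ref{key}), which implies
$$-16|\psi|^2\geq-12x+4q^2-4\beta q+9v^2-48v .$$
To eliminate $x$, note that $d\Phi=0$ and (\ref{grad}) give
$\bar Z_2\beta=-\frac76\sqrt v\,\bar T_{21}$. So, by (\ref{der}),
$$x=\sqrt v\,\re\hn_{\bar2}b=\sqrt v\,y-\tfrac76vq .$$
These substitutions yield
\begin{align*}
\triangle\Phi\geq{}&\frac73\beta^2+(2v-18)\beta+\frac{15}4v^2-27v\\
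&+\Big[\frac{2y^2}\beta-\frac83\sqrt v\,y\Big]
+\Big[4q^2-4q\Big(\beta-\frac{23}{18}v\Big)\Big].
\end{align*}
The two brackets are at least $-\frac89v\beta$ and $-(\beta-\frac{23}{18}v)^2$,
respectively. Therefore
\begin{align*}
0\geq\triangle\Phi&\geq\frac43\beta^2+\frac{11}3v\beta+\frac{343}{162}v^2
-18\beta-27v\\
&=\frac43\Phi\Big(\Phi-\frac{27}2\Big)+\Big(\frac59\Phi-6\Big)v
-\frac{28}{81}v^2=:G(\Phi,v).
\end{align*}
For $\Phi\geq13.8$ and $v\geq0$, the function $G$ is increasing in $\Phi$,
concave in $v$, and positive at $v=0$. Moreover,
$$G(14.2,\,28/3)>0.7,\qquad G(13.8,\,6.3)=2.3 .$$
So $G>0$ when $\Phi\geq14.2$ and $v\leq28/3$, and also when $\Phi\geq13.8$ and
$v\leq6.3$. Both claims follow.
\end{proof}

\section{Pseudo-Holomorphic Curves}

Consider the $(1,0)$-form
$$\gamma=\bar\psi\,\alpha+b\,(\bar\alpha_1\theta^2-\bar\alpha_2\theta^1)
=\bar\psi\,\alpha+\frac{i}{\sqrt2}\,b\;\bar\ve(\bar\alpha^\sharp,\cdot).$$
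The second expression shows that $\gamma$ is independent of the frame, and so is
smooth on all of $M$. For any smooth function $f$ of one variable,
$$\rho_f=\rho+d\big(f(v)\im\gamma\big)$$
is therefore a closed $2$-form representing $-2\pi c_1$.

\begin{prop}\label{line}
Suppose that $f>0$ on the range of $v$, and that $h=-\frac32vf'/f$ takes values
in $[0,1]$ there. Set
\begin{align*}
{\cal A}&=3-\frac v2+f\Big[\frac34v^2-4v-\frac13(1-h)^2\beta^2\Big],\\
{\cal B}&=3-f\Big[v+\frac13(1+2h)\beta^2\Big].
\end{align*}
Then $\rho_f\geq\min({\cal A},{\cal B})\,\omega$ on every complex tangent line.
\end{prop}

\begin{proof}
Given a complex tangent line $\ell$, choose a frame in which $Z_2$ spans
$\ell^{1,0}$. By (\ref{phase}), we may arrange that, at the point in question,
$$\alpha_1=c\sqrt v,\qquad\alpha_2=\sigma\sqrt v,\qquad c,\sigma\geq0,\qquad
c^2+\sigma^2=1 .$$
Then $\rho|_\ell=(3-\frac12c^2v)\,\omega|_\ell$ by (\ref{rho}). Since
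$\bar\theta^2\wedge\theta^2=i\omega$ on $\ell$,
$$d(f\im\gamma)|_\ell=\re\big[f\,d\gamma(\bar Z_2,Z_2)
+f'\,(\bar Z_2v)\,\gamma(Z_2)\big]\,\omega|_\ell .$$
Now $\gamma\wedge\bar\ve=0$ and $\hn_2\bar\ve=0$, so $\nabla_2\gamma$ has type
$(1,0)$. Also $\hn_{\bar2}\bar\ve$ is a multiple of $n$, which vanishes on pairs
of $(1,0)$-vectors. Hence (\ref{struct}) gives
$$d\gamma(\bar Z_2,Z_2)=(\nabla_{\bar2}\gamma)(Z_2)
=\alpha_2\overline{\hn_2\psi}-|\psi|^2+\bar\alpha_1\hn_{\bar2}b+b\bar T_{21}.$$
By (\ref{der}), the two derivatives of $W$ combine in the real part to give
exactly $x$:
$$\re d\gamma(\bar Z_2,Z_2)=x-\tfrac32\kappa v\sigma^2-|\psi|^2
+\re(b\bar T_{21}).$$
Put $u=cb+\sigma\bar\psi$. Then
$$\gamma(Z_2)=\sqrt v\,u,\qquad
\bar Z_2v=\sqrt v\,(c\bar T_{21}+\sigma\bar T_{22}-\sigma\psi).$$
Substituting (\ref{key}) for $x$ and discarding the term $|T_{11}|^2$, we find
\begin{equation}\label{half}
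\frac{\rho_f|_\ell}{\omega|_\ell}\geq3-\frac{c^2v}2
+f\Big[c^2\Big(\frac34v^2-4v\Big)-\sigma^2v+\frac Q3\Big],
\end{equation}
where
$$Q=\tfrac12|T_{22}|^2+|T_{21}|^2+2\re(b\bar T_{21})+|\psi|^2
-2h\re\big[u(c\bar T_{21}+\sigma\bar T_{22}-\sigma\psi)\big].$$
Completing the squares in $T_{21}$ and $T_{22}$ gives
\begin{align*}
Q&\geq|\psi|^2-|b-hcu|^2-2h^2\sigma^2|u|^2+2h\sigma\re(u\psi)\\
&=|\psi|^2-\beta^2+\lambda|u|^2,
\end{align*}
where $\lambda=\lambda_0-h^2\sigma^2$ and $\lambda_0=2h-h^2$. Note that
$0\leq\lambda\leq\lambda_0\leq1$. Therefore
\begin{align*}
|\psi|^2+\lambda|u|^2&\geq|\psi|^2-2\lambda c\sigma\beta|\psi|
+\lambda c^2\beta^2\geq(\lambda c^2-\lambda^2c^2\sigma^2)\beta^2\\
&\geq\big(\lambda_0c^2-(h^2+\lambda_0)\sigma^2\big)\beta^2
=(\lambda_0c^2-2h\sigma^2)\beta^2 .
\end{align*}
Thus $Q\geq-[(1-h)^2c^2+(1+2h)\sigma^2]\beta^2$, and the right-hand side of
(\ref{half}) is at least $c^2{\cal A}+\sigma^2{\cal B}$.
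\end{proof}

The form $\rho$ fails to tame $J$ only where $v\geq6$, whereas the new term
$\frac34v^2-4v$ is positive as soon as $v>16/3$. The following choices of $f$
exploit this overlap.

\begin{prop}\label{tame}
Under either hypothesis of Theorem \ref{able}, there is an $f$ for which $\rho_f$
tames $J$.
\end{prop}

\begin{proof}
It suffices to make $\cal A$ and $\cal B$ positive.

Hypothesis (i) says that $z=v/6.3$ lies in $[0,1]$. Take $f=(1-z^2/4)/22.8$, so
that
$$h=\frac{3z^2}{4-z^2}\leq z^2,\qquad 1-h=\frac{1-z^2}{1-z^2/4}.$$
Proposition \ref{bbound} gives $\beta\leq13.8(1-z/2)$, and hence
$\beta^2/3\leq64(1-z/2)^2$. It follows that
$$22.8\,f\,\frac{(1-h)^2\beta^2}3\leq64\,\frac{2-z}{2+z}\,(1-z^2)^2
\leq64(1-z)(1-z^2).$$
Since $\frac34v^2-4v=4.5675z-29.7675z(1-z)$, we also have
$$22.8\,f\,\big(\tfrac34v^2-4v\big)\geq3.425z-30z(1-z).$$
Together with $22.8(3-v/2)=68.4-71.82z$, these give
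$$22.8\,{\cal A}\geq0.005z+(1-z)(4.4-30z+64z^2)>0,$$
because the quadratic factor has negative discriminant. Next,
$$(1+2z^2)(1-z/2)^2\leq1-z\big(1-\tfrac94z+\tfrac32z^2\big)\leq1,$$
so that
$$22.8\,{\cal B}\geq68.4-(1-z^2/4)(6.3z+64)\geq4.4-6.3z+16z^2>0 .$$

Hypothesis (ii) and (\ref{alg}) give $\beta^2\leq32$. Take $f=1/(7+v)$, so that
$h=3v/(14+2v)$, which lies in $[0,1]$ by Proposition \ref{vbound}. Then
$$(7+v){\cal A}\geq\frac{(9-v)^2}4+\frac34
-\frac83\Big(\frac{14-v}{7+v}\Big)^2,\qquad
(7+v){\cal B}\geq\frac{6v^2-23v+217}{3(7+v)}>0 .$$
The positive convex function $(14-v)/(7+v)$ is at most $(9-v)/4$ on $[0,7]$, and
at most $1/2$ on $[7,28/3]$. In both ranges ${\cal A}>0$.
\end{proof}

\begin{prop}\label{always}
With no extra hypothesis, there is an $f$ for which $\rho_f+\frac9{17}\omega$
tames $J$.
\end{prop}

\begin{proof}
We know that $0\leq v\leq28/3$ and $\beta\leq14.2-\frac76v$. Take
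$f=1/(19.2+0.3v)$, so that $h=3v/(128+2v)\in[0,1]$. The function $(1-h)^2$ is
convex on $[0,28/3]$, with end values $1$ and $(89/110)^2<2/3$. Hence
$(1-h)^2\leq1-v/28$, and
\begin{align*}
\tfrac13(1-h)^2\beta^2&\leq\tfrac13\big(1-\tfrac v{28}\big)
\big(14.2-\tfrac76v\big)^2\\
&\leq67.22-13.444v+0.8482v^2-0.0162v^3,
\end{align*}
where each coefficient has been rounded up. Rounding down instead,
$$\big(\tfrac{60}{17}-\tfrac v2\big)(19.2+0.3v)+\tfrac34v^2-4v
\geq67.76-12.542v+0.6v^2 .$$
Subtracting, we obtain
$$\big({\cal A}+\tfrac9{17}\big)/f\geq0.0162\,v(v-8)^2
+(0.011v^2-0.1348v+0.54)>0,$$
since the last quadratic has negative discriminant. Finally,
$1+2h\leq1+3v/64$ and $\beta\leq14.2(1-v/13)$, so $(1+2h)\beta^2\leq14.2^2$. Thus
$$\big({\cal B}+\tfrac9{17}\big)/f\geq\tfrac{60}{17}(19.2+0.3v)-v-67.22>0 .$$
Now apply Proposition \ref{line}.
\end{proof}

A {\em $J$-holomorphic curve} is a locally non-constant map to $M$ from a compact,
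possibly disconnected, Riemann surface $\Sigma$, with complex-linear differential.
We need two existence results, which hold for the given $J$ and not just for a
generic one. The first is due to McDuff \cite{mcd}, together with Gromov's
compactness theorem \cite{gro}. The second rests on the work of Taubes
\cite{tau2}, and of Li and Liu when $b_+=1$; we quote it from
\cite[Corollary 3.6]{lmin}.

\begin{thm}\label{curves}
Let $(M,g,\omega)$ be a compact almost-K\"ahler $4$-manifold.
\begin{itemize}
\item[\rm (a)] The class of any embedded symplectic $2$-sphere of
self-intersection $-1$ is represented by a $J$-holomorphic curve.
\item[\rm (b)] If $M$ is diffeomorphic, as an oriented manifold, to some
$N\#\overline{\bcp}_2$, then $M$ contains a $J$-holomorphic curve with
$c_1\cdot[\Sigma]=1$.
\end{itemize}
\end{thm}

We will also use the Gauss-Bonnet and signature formul{\ae} \cite{bes}, which for
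our Einstein metric give
\begin{equation}\label{gb}
c_1^2(M)=(2\chi+3\tau)(M)=\frac1{4\pi^2}\int_M\big(6+2|W|^2\big)\,d\mu>0 .
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{able}.}
By Proposition \ref{tame}, the class $-2\pi c_1$ contains a closed form $\rho_f$
which tames $J$, and which is therefore symplectic. Integrating $\rho_f$ shows
that $c_1\cdot[\Sigma]<0$ for every $J$-holomorphic curve. By Theorem
\ref{curves}(b), $M$ has no $\overline{\bcp}_2$ summand, and in particular
$(M,\omega)$ is minimal. Since $\rho_f\wedge\omega>0$, we have
$c_1\cdot[\omega]<0$. Together with (\ref{gb}), this shows that $M$ is of general
type.
\hfill\rule{.5em}{1em}\par\medskip

For Theorem \ref{baker} we need one more ingredient \cite{lric}. Let $a^+$ denote
the self-dual part of the harmonic representative of $a\in H^2(M,\RR)$.

\begin{thm}[LeBrun]\label{sw}
Let $M$ be a compact oriented $4$-manifold with $b_+>1$, and let $a$ be a
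Seiberg-Witten basic class. Then every Riemannian metric on $M$ satisfies
$$\frac1{4\pi^2}\int_M\Big(\frac{s^2}{24}+2|W^+|^2\Big)d\mu\geq\frac23(a^+)^2 .$$
\end{thm}

\begin{prop}\label{count}
Suppose that $M$ is obtained from $X$ by $k\geq1$ blow-ups, and that, for some
$\delta>0$, every $J$-holomorphic curve satisfies
$2\pi c_1\cdot[\Sigma]\leq\delta\,[\omega]\cdot[\Sigma]$. Then
$$\Big(5+\frac9\delta\Big)k<2c_1^2(M).$$
\end{prop}

\begin{proof}
Let $E=E_1+\cdots+E_k$ be the sum of the exceptional classes, and let $D$ be the
pull-back of $-c_1(X)$. Then $K=-c_1(M)$ equals $D+E$, and
$D^2=K\cdot D=c_1^2(M)+k$. Let $V$ be the volume of $M$, and let $\av$ denote the
mean value over $M$. Give the $2$-forms the inner product
$(\phi,\phi')=\av\langle\phi,\phi'\rangle$, so that $\|\omega\|^2=2$. Set
$$\xi=2\pi K^+,\qquad\zeta=2\pi E^+,\qquad C=\frac{4\pi^2c_1^2(M)}V,\qquad
t=\frac{4\pi^2k}V .$$
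Theorem \ref{curves}(a) and the hypothesis give
$[\omega]\cdot E_j\geq2\pi/\delta$. Since also $(D^+)^2\geq D^2$, we have
\begin{equation}\label{lower}
(\zeta,\omega)\geq t/\delta,\qquad\|\xi-\zeta\|^2\geq C+t .
\end{equation}

As in \cite{dra,lmin}, we compute $c_1^2(M)$ in two ways, from
$\rho\wedge\rho$ and from (\ref{gb}):
$$C=\av\big(18-3v+2|\psi|^2\big)=\av\big(6+3\kappa^2+4|\psi|^2+\beta^2\big).$$
Twice the first expression minus the second gives
$C=\av(18-\frac34v^2-\beta^2)$, so $\av v^2\leq24-\frac43C$. Because $k\geq1$,
Theorem \ref{able} shows that $v>6.3$ somewhere, and so $\kappa\not\equiv0$. The
second expression then gives $4\av|\psi|^2<C-6$, and the first gives
$\av v<5-C/6$. Now (\ref{rho}) shows that $|\rho^-|^2=v^2/8$ and
$\langle\rho,\omega\rangle=6-v/2$. Since $\xi$ is the harmonic part of $\rho^+$,
it follows that
\begin{equation}\label{xi}
\|\xi\|^2\leq C+\frac{\av v^2}8\leq\frac56C+3,\qquad
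(\xi,\omega)>\frac72+\frac C{12}.
\end{equation}

We next claim that
\begin{equation}\label{flip}
\|\xi-2\zeta\|^2\leq\tfrac32C .
\end{equation}
If $b_+>1$, then $K$ is a basic class \cite{tau1}. So is $K-2E=D-E$, which is the
image of $K$ under a diffeomorphism given by complex conjugation on the
$\overline{\bcp}_2$ summands. Thus (\ref{flip}) follows from Theorem \ref{sw} and
(\ref{gb}). If $b_+=1$, the classes $D$, $K$ and $[\omega]$ all have positive
square, while $D\cdot K>0$ and $K\cdot[\omega]>0$. They therefore lie in the same
component of the positive cone, and $D\cdot[\omega]>0$. Hence
$|(D-E)\cdot[\omega]|\leq K\cdot[\omega]$. As $\omega$ spans the self-dual
harmonic forms and $C\geq6$, we get
$\|\xi-2\zeta\|^2\leq\|\xi\|^2\leq\frac43C$ from (\ref{xi}). This proves
(\ref{flip}).

Finally, expanding both sides verifies the identity
\begin{align*}
10\|\xi-\zeta\|^2+18(\zeta,\omega)={}&3\|\xi-2\zeta\|^2+15\|\xi\|^2
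-36(\xi,\omega)+81\\
&-2\big\|\zeta+2\xi-\tfrac92\omega\big\|^2 .
\end{align*}
Inserting (\ref{lower}), (\ref{xi}) and (\ref{flip}), we obtain
$$10(C+t)+\frac{18t}\delta<\frac92C+\Big(\frac{25}2C+45\Big)-(126+3C)+81=14C .$$
Thus $(5+9/\delta)t<2C$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{baker}.}
If $k=0$, the claims follow from (\ref{gb}). If $k\geq1$, then, since
$c_1^2(M)=c_1^2(X)-k$, Proposition \ref{count} gives
$$\Big(7+\frac9\delta\Big)k<2c_1^2(X).$$
By Proposition \ref{always}, we may always take $\delta=9/17$, and so
$12k<c_1^2(X)$. If $s^\star\leq12/m$, then (\ref{rho}) gives
$\rho\geq-\frac14s^\star\omega\geq-\frac3m\omega$ on complex lines. We may then
also take $\delta=3/m$, and so $(3m+7)k<2c_1^2(X)$.
\hfill\rule{.5em}{1em}\par\medskip

\noindent{\bf Proof of Corollary \ref{small}.}
Theorem \ref{baker} says that $11k<c_1^2(M)$, so $k=0$ if $c_1^2(M)\leq11$. Now
$c_1^2=4-4b_1+5b_+-b_-$, and $b_+-b_1$ is odd on any compact almost-complex
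$4$-manifold. Thus $c_1^2\leq9$ if $b_+=1$, and $c_1^2\leq10$ if $b_+=2$.
\hfill\rule{.5em}{1em}\par

\appendix

\section{Appendix: Unitary Frames}\label{conv}

The inner product $\langle\cdot,\cdot\rangle$, the form
$W(\phi,\phi')=\langle W\phi,\phi'\rangle$, and the index-raising map $\sharp$ are
extended complex-linearly, while $|\cdot|$ is the Hermitian norm. Two-forms are
normed so that $|e^1\wedge e^2|=1$ for orthonormal $e^1,e^2$. In a unitary frame,
$$g(Z_j,\bar Z_k)=\delta_{jk},\qquad\omega=i\sum_j\theta^j\wedge\bar\theta^j,
\qquad(\theta^1\wedge\theta^2)(Z_1,Z_2)=1 .$$
Thus $\langle n,n\rangle=1$, $\langle\ve,\bar\ve\rangle=2$ and
$\langle n,\ve\rangle=\langle\ve,\ve\rangle=0$. The change of frame
$Z_j\mapsto e^{it_j}Z_j$ acts by
\begin{equation}\label{phase}
\alpha_1\mapsto e^{i(2t_1+t_2)}\alpha_1,\qquad
\alpha_2\mapsto e^{i(t_1+2t_2)}\alpha_2,\qquad b\mapsto e^{2i(t_1+t_2)}b .
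\end{equation}
So any two of these three numbers can be made real and non-negative at a given
point.

For an Einstein metric with $s=-12$, the curvature operator preserves
$\Lambda^+$ and acts there as $A=W-1$. The curvature
$R^+_{ac}=[\nabla_a,\nabla_c]$ of the bundle $\Lambda^+$ is determined by $A$
through the identification $\Lambda^+\cong\mathfrak{so}(\Lambda^+)$ \cite{bes}. In
our frame it reads
\begin{equation}\label{curv}
R^+\ve=-i\sqrt2\,\big[A(n)\otimes\ve-A(\ve)\otimes n\big].
\end{equation}
In the K\"ahler case, this is the familiar statement that the anti-canonical
bundle has curvature $-i$ times the Ricci form $A(\omega)$.

The second Bianchi identity of an Einstein metric says that $W$ is
divergence-free. That is, for every $\phi\in\Lambda^+_\CC$,
$$\sum_j\big[(W_j\phi)(\bar Z_j,\cdot)+(W_{\bar\jmath}\phi)(Z_j,\cdot)\big]=0 .$$
Expanding in the basis $n,\ve,\bar\ve$ and taking the coefficients of $\theta^1$
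and $\theta^2$ gives
\begin{equation}\label{bianchi}
W_1(\phi,n)=W_{\bar2}(\phi,\ve),\qquad W_2(\phi,n)=-W_{\bar1}(\phi,\ve).
\end{equation}

Finally, a harmonic self-dual form $\phi$ and a divergence-free $W$ satisfy the
Weitzenb\"ock formul{\ae} \cite{bes,der,lharm}
$$\nabla^*\nabla\phi-2W\phi+\frac s3\phi=0,\qquad
\nabla^*\nabla W+\frac s2W-6W\circ W+2|W|^2I=0 .$$
With $s=-12$ and $\triangle=-\nabla^*\nabla$, these become
\begin{equation}\label{weitz}
\triangle n=-2Wn-4n,\qquad\triangle W=-6W-6W\circ W+2|W|^2I .
\end{equation}

\end{document}
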